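\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{On uniqueness and non-uniqueness of a constitutive law from flow rate or torque measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two standard tests of a nonlinear material record the flow through a duct against the pressure gradient, or the torque on a bar against its twist. Both ask for the coefficient $a$ in $-\nabla\cdot(a(|\nabla u|^2)\nabla u)=\lambda$, $u|_{\partial\Omega}=0$, given the curve $\lambda\mapsto\int_\Omega u$. For a circular cross-section $\Omega$ there is a classical inversion formula. We study uniqueness for other cross-sections, among smooth coefficients that are constant, or just of Gevrey class, near zero. For every triangle, parallelogram, regular polygon and non-circular ellipse, the curve determines $a$ on the whole range reached in the experiment, with H\"older stability if the material has a linear range. Each coefficient is also determined on a generic smooth cross-section. In general, however, uniqueness is false: we construct a strictly convex analytic cross-section and two different smooth, nonincreasing coefficients with the same data.
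\end{abstract}

{\small\textbf{AMS classification:} 35R30, 35J62, 74G75, 76A05.}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain which either has a $C^\infty$ boundary or is a convex polygon. We want to find the coefficient $a$ in
\begin{equation}\label{pde}
-\nabla\cdot\bigl(a(|\nabla u|^2)\nabla u\bigr)=\lambda\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
The constant $\lambda$, called the load, is under our control. For each load in a bounded interval one number is observed,
\begin{equation}\label{data}
Q(\lambda)=\int_\Omega u(\lambda,x)\,dx,\qquad 0\le\lambda\le\Lambda .
\end{equation}

For steady flow of a generalized Newtonian fluid along a duct with cross-section $\Omega$, $u$ is the velocity, $\lambda$ the pressure gradient, $a$ the viscosity and $Q$ the flow rate. For a solid bar twisted according to the deformation theory of plasticity, $u$ is the stress function, $\lambda/2$ the twist per unit length, $a$ the plasticity function and $2Q$ the torque.

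If $\Omega$ is a disc of radius $R$ and $\gamma(\tau)$ is the inverse of $\gamma\mapsto a(\gamma^2)\gamma$, then
\[
(\lambda^3Q)'=\pi R^3\lambda^2\gamma(\lambda R/2).
\]
This is the Weissenberg--Rabinowitsch--Mooney formula of capillary rheometry, \cite{Ra,Mo}; for the round bar see \cite{HR}. It works because the flux $a\nabla u$ in a disc does not depend on $a$. For other ducts one uses approximate versions with shape factors, \cite{KCT}. The inverse torsion problem for general cross-sections was studied by Mamedov \cite{Ma} and by Hasanov and coworkers \cite{HE,Kh}, who obtained quasi-solutions and numerical methods. Tatar and BenSalah \cite{TB} recently fitted a three-parameter law by a Bayesian method. We know of no uniqueness theorem for a non-analytic $a$ on a non-circular cross-section, even a square, and of no counterexample. Results on gradient-dependent coefficients such as \cite{MU,Ki} rely on varying the Dirichlet data, which is impossible here.

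When a coefficient depends on the solution, the maximum principle can be used to control the range of its argument; see \cite{KR} for coefficients $a(u)$. In \eqref{pde} it shows that new values of $|\nabla u|$ first appear on the boundary, at what Saint-Venant's theory calls the \emph{fail points}. Their location was studied by Kawohl \cite{Ka} and, for constant $a$, in \cite{LY,LXYY,Poly}. We show that they govern the inverse problem. Each nondegenerate fail point contributes an Abel integral to the data, and uniqueness can be lost when two of them tie in both value and speed.

Section~\ref{s:setup} fixes the class of coefficients and compares the data of two of them. Section~\ref{s:forward} treats the forward problem. Section~\ref{s:unique} derives uniqueness and stability from a condition on the fail points. Section~\ref{s:shapes} verifies that condition for all coefficients on triangles, parallelograms, regular polygons and ellipses (Theorem~\ref{t:shapes}), and for any given coefficient on generic cross-sections (Theorem~\ref{t:generic}). Section~\ref{s:counter} constructs the counterexample (Theorem~\ref{t:counter}).

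\section{The problem set up}\label{s:setup}

\subsection{Laws and the range of the data}

A \emph{law} is a function $a\in C^\infty([0,\infty))$ such that, for some constants,
\[
0<\underline a\le a(s)\le\overline a,\qquad \underline a\le a(s)+2sa'(s)\le\overline a .
\]
We write $a\in\G$ if in addition $a$ is of some Gevrey class near zero, that is, $|a^{(k)}|\le C^{k+1}k!^{\,\sigma}$ on $[0,s_*]$ for all $k$, with some $C,\sigma,s_*>0$. In particular $\G$ contains every law with a \emph{linear range}, meaning that $a$ is constant near zero. The constant and the length of that range need not be known.

Put
\[
F(\lambda,x)=|\nabla u(\lambda,x)|^2,\qquad m(\lambda)=\max_{\overline\Omega}F(\lambda,\cdot).
\]
Changing $a$ outside $[0,m(\Lambda)]$ changes no solution with $\lambda\le\Lambda$. So this is the largest interval on which $a$ can be determined.

Throughout, $\tilde a$ is a second law, its associated quantities carry a tilde, and $\underline a,\overline a$ are common to both laws. We set
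\[
h(s)=\frac12\int_0^s(\tilde a-a),\qquad N(\lambda)=\max_{[0,m(\lambda)]}|h|,\qquad \delta=\max_{[0,\Lambda]}|\tilde Q-Q| .
\]
A function is \emph{flat} at a point if its Taylor series there is zero. We shall use the Landau--Kolmogorov inequality for supremum norms on a half-line,
\begin{equation}\label{LK}
\|g^{(i)}\|\le C_k\|g\|^{1-i/k}\|g^{(k)}\|^{i/k},\qquad 0<i<k .
\end{equation}
It also holds on intervals of length bounded below, with $\|g\|_{C^k}$ in place of $\|g^{(k)}\|$.

\subsection{A comparison of energies}

With $A(s)=\int_0^sa$, the solution of \eqref{pde} is the minimizer in $H^1_0(\Omega)$ of the strongly convex functional
\[
J_\lambda(w)=\int_\Omega\bigl(\tfrac12A(|\nabla w|^2)-\lambda w\bigr)\,dx .
\]
The minimum $E(\lambda)$ satisfies $E(0)=0$ and $E'=-Q$, so $|\tilde E-E|\le\Lambda\delta$. Since $\tilde J_\lambda(w)=J_\lambda(w)+\int h(|\nabla w|^2)$ and $J_\lambda'(u)=0$, we have $\tilde J_\lambda(u)=E+\int h(F)$ and
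\[
\tilde J_\lambda(u+z)\ge \tilde J_\lambda(u)+\int_\Omega\Bigl(2h'(F)\nabla u\cdot\nabla z+\frac{\underline a}{2}|\nabla z|^2\Bigr)dx .
\]
Completing the square gives
\begin{equation}\label{energy}
0\le\int_\Omega h(F)\,dx-(\tilde E-E)\le\frac2{\underline a}\int_\Omega F\,h'(F)^2\,dx .
\end{equation}
Only the solution for $a$ occurs in these integrals. By \eqref{LK}, $|h'|\le CN(\lambda)^{3/4}$ on $[0,m(\lambda)]$, and therefore
\begin{equation}\label{basic}
\Bigl|\int_\Omega h(F(\lambda,x))\,dx\Bigr|\le C\bigl(\delta+N(\lambda)^{3/2}\bigr).
\end{equation}
Here $C$ is uniform for $\lambda\le\Lambda$ bounded away from zero. It is uniform on all of $[0,\Lambda]$ if $h$ is flat at $0$, for then $h$ extends smoothly by zero.

Suppose now that $\delta=0$. The next section shows that $v=u/\lambda$ is a smooth even function of $\lambda$ with values in $C^1(\overline\Omega)$, and that $-a(0)\Delta v(0,\cdot)=1$. Thus $Q'(0)$ determines $a(0)$, and $h'(0)=0$. If $h(s)=cs^k+O(s^{k+1})$ with $k\ge2$, then \eqref{energy} gives
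\[
c\lambda^{2k}\int_\Omega|\nabla v(0,x)|^{2k}dx=O(\lambda^{2k+2})+O(\lambda^{4k-2}),
\]
so $c=0$. Hence $h$ is flat at $0$. If both laws lie in $\G$, Taylor's formula gives $|h(s)|\le C(Ck^\sigma s)^k$ for small $s$ and every $k\ge1$. Taking $k$ to be the integer part of $(eCs)^{-1/\sigma}$ and using $m(\lambda)\le C\lambda^2$, we obtain the following.

\begin{proposition}\label{p:flat}
If $Q=\tilde Q$ on $[0,\Lambda]$, then $h$ is flat at $0$. If also $a,\tilde a\in\G$, there is $\epsilon_0>0$ such that $N(\lambda)\le\exp(-\lambda^{-\epsilon_0})$ for small $\lambda>0$.
\end{proposition}

\begin{remark}
It follows that two analytic laws are distinguished by their data on any cross-section. For laws with a linear range, the proposition only identifies the linear modulus.
\end{remark}

\section{Well-posedness of the forward problem}\label{s:forward}

The matrix $B(p)=a(|p|^2)I+2a'(|p|^2)\,p\otimes p$ has eigenvalues in $[\underline a,\overline a]$. The function $v=u/\lambda$ solves
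\begin{equation}\label{v}
-B(\lambda\nabla v):D^2v=1\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
\end{equation}
This makes sense for all real $\lambda$, and the linearized operator is $Lw=\nabla\cdot(B(\lambda\nabla v)\nabla w)$.

Let $\Omega$ be smooth. The maximum principle and the global $C^{1,\alpha}$ estimate of \cite{Li} bound $v$ in $C^{1,\alpha}(\overline\Omega)$ in terms of $\Omega,\underline a,\overline a$. Schauder theory and the implicit function theorem show that $v$ is smooth in $(\lambda,x)$ and depends smoothly on smooth deformations of $\Omega$. Applying the Schauder estimates successively to the equations for $\partial_\lambda^iu$ gives, for each $r$ and $\Lambda$,
\begin{equation}\label{schauder}
\|u\|_{C^r([0,\Lambda]\times\overline\Omega)}\le C\bigl(r,\Lambda,\Omega,\underline a,\overline a,\|a\|_{C^{r+2}}\bigr),
\end{equation}
where the norm of $a$ is taken on a fixed bounded interval.

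Let $\Omega$ be a convex polygon. Then $\Delta:W^{2,p}\cap H^1_0\to L^p$ is an isomorphism for $p\ge2$ close to $2$, and $\|D^2w\|_{L^2}\le\|\Delta w\|_{L^2}$, \cite[Chapters 3, 4]{Gr}. In the Frobenius norm we have the Cordes inequality
\[
\Bigl|I-\frac{\operatorname{tr}B}{|B|^2}B\Bigr|^2=1-\frac{2\det B}{|B|^2}\le1-\underline a/\overline a .
\]
By Riesz--Thorin interpolation and a Neumann series, there is $p>2$ for which $w\mapsto B:D^2w$ is an isomorphism between the same spaces, with a bound depending only on $\Omega,\underline a,\overline a$. This is an a priori $W^{2,p}$ estimate for \eqref{v}. The operator $L$ is an injective compact perturbation of $B:D^2$, hence also an isomorphism. Continuation from $\lambda=0$ shows that $v$ is a smooth function of $\lambda$ with values in $W^{2,p}\subset C^1(\overline\Omega)$. In particular $\nabla v=0$ at the vertices. Away from them, $v$ is smooth in $(\lambda,x)$ by local Schauder estimates.

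In both cases $-L\partial_\lambda u=1$. Hopf's lemma gives $\partial_\nu v<0$ and $\partial_\nu\partial_\lambda u<0$ on the smooth part of $\partial\Omega$, where $\nu$ is the outer normal. We write
\[
f=|\nabla v|=-\partial_\nu v\quad\text{on }\partial\Omega .
\]
A \emph{fail point} at the load $\lambda\ge0$ is a point $x_*$ where $|\nabla v(\lambda,\cdot)|$ attains its maximum over $\overline\Omega$. If $e$ is the direction of $\nabla v(x_*)$, then $\partial_ev$ solves $L\partial_ev=0$ and has a positive maximum at $x_*$. It is not constant, since its integral is zero. The strong maximum principle and Hopf's lemma now give the following.

\begin{proposition}\label{p:forward}
All fail points lie on the smooth part of $\partial\Omega$. For $\lambda>0$ we have $\partial_\lambda F>0$ on that part, and $\partial_\nu F>0$ at each fail point. The function $m$ is continuous and strictly increasing.
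\end{proposition}

Let $\sigma$ denote arc length on $\partial\Omega$. A fail point is \emph{nondegenerate} if $f_{\sigma\sigma}<0$ there. If all fail points at $\lambda_*$ are nondegenerate, they are finite in number and continue to smooth branches $x_j(\lambda)$ of local maxima of $f$. Near $\lambda_*$ we then have
\[
m=\max_jm_j,\qquad m_j(\lambda)=F(\lambda,x_j(\lambda)),\qquad m_j'(\lambda)=\partial_\lambda F(\lambda,x_j(\lambda)).
\]
We call such a load $\lambda_*$ \emph{simple} if all the $m_j$ coincide near $\lambda_*$. This is the case if there is one fail point, or if the symmetries of $\Omega$ permute the fail points transitively. Simple loads form an open set. We call such a load $\lambda_*>0$ \emph{transversal} if the numbers $m_j'(\lambda_*)$ are pairwise distinct.

\section{Uniqueness and stability}\label{s:unique}

\subsection{An Abel equation at the fail points}

Let $\lambda_*>0$ be a load with nondegenerate fail points. Near $x_j$ use the coordinates $\sigma$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$, and define $T(\lambda,\sigma,d)$ by $F=m_j(\lambda-T)$. At $x_j(\lambda)=(\sigma_j(\lambda),0)$ we have
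\[
T=T_\sigma=0,\qquad T_{\sigma\sigma}=|F_{\sigma\sigma}|/m_j'>0,\qquad T_d=\partial_\nu F/m_j'>0 .
\]
Hence
\begin{align*}
\xi&=(\sigma-\sigma_j)\Bigl(\int_0^1(1-t)\,T_{\sigma\sigma}(\lambda,\sigma_j+t(\sigma-\sigma_j),0)\,dt\Bigr)^{1/2},\\
\eta&=T(\lambda,\sigma,d)-T(\lambda,\sigma,0)
\end{align*}
are local coordinates in which $\Omega=\{\eta>0\}$ and $T=\xi^2+\eta$. Choose an open interval $U\ni\lambda_*$ so short that, for $\lambda\in U$, these disjoint charts cover $\{F\ge m(\inf U)\}$ and each contains $\{\eta\ge0,\ \xi^2+\eta\le|U|\}$.

Let $\lambda_0\in U$, let $\varphi$ be smooth and zero on $(-\infty,m(\lambda_0)]$, and let $b(\lambda,x)$ be smooth. Consider
\[
K(\lambda)=\int_\Omega\varphi(F(\lambda,x))\,b(\lambda,x)\,dx ,
\]
extended by zero to the left of $\lambda_0$. On functions vanishing to the left of $\lambda_0$ define
\[
\mathcal IK(\lambda)=\int_\R K(\lambda-z^2)\,dz,\qquad \D K=(\mathcal IK)''=\mathcal IK'' .
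\]
Since $\mathcal I^2K=\pi\int_{\lambda_0}^\lambda K$, the equation $\D K=0$ on $[\lambda_0,\lambda]$ implies $K=0$ there.

Put $\varphi_j=\varphi\circ m_j$, which vanishes to the left of $\lambda_0$, and write $b\,dx=\rho(\lambda,\xi,\eta)\,d\xi\,d\eta$ in the $j$th chart. Using polar coordinates in $(z,\xi)$ with $t=z^2+\xi^2$, we find that this chart contributes
\[
\int_0^{\lambda-\lambda_0}\varphi_j(\lambda-r)P_j(\lambda,r)\,dr
\]
to $\mathcal IK$, where
\[
P_j(\lambda,r)=\frac12\int_0^r\!\int_0^{2\pi}\rho\bigl(\lambda-t\cos^2\omega,\sqrt t\sin\omega,r-t\bigr)\,d\omega\,dt .
\]
The inner integral is even in $\sqrt t$. It is therefore smooth in $t$, and each $t$-derivative uses at most two derivatives of $\rho$. Also $P_j(\lambda,0)=0$ and $\partial_rP_j(\lambda,0)=\pi\rho(\lambda,0,0)$. Differentiating twice gives, for $\lambda\in U$, $\lambda\ge\lambda_0$,
\begin{equation}\label{abel}
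\D K(\lambda)=\sum_j\Bigl(c_j(\lambda)\,b(\lambda,x_j(\lambda))\,\varphi_j(\lambda)+\int_0^{\lambda-\lambda_0}k_j(\lambda,r)\varphi_j(\lambda-r)\,dr\Bigr),
\end{equation}
where $k_j=(\partial_\lambda+\partial_r)^2P_j$ and
\begin{equation}\label{cj}
c_j=\frac{\pi\sqrt2\,(m_j')^{3/2}}{\partial_\nu F\,|F_{\sigma\sigma}|^{1/2}}\bigg|_{x_j(\lambda)}>0 .
\end{equation}

We also need to count derivatives. The derivative of the integral in \eqref{abel} is
\[
k_j(\lambda,0)\varphi_j(\lambda)+\int_0^{\lambda-\lambda_0}(\partial_\lambda+\partial_r)k_j(\lambda,r)\,\varphi_j(\lambda-r)\,dr .
\]
A further $k$ derivatives can be taken at fixed $r$. They involve $k$ derivatives of $\varphi$ and at most $k+6$ of $\rho$. The change of coordinates loses at most four derivatives in passing from $F$ to $\rho$. This proves the following.

\begin{proposition}\label{p:abel}
Formula \eqref{abel} holds with bounded kernels $k_j$. A bound on $F$ and $b$ in $C^{k+10}$ near the fail points bounds $x_j,m_j,c_j$ in $C^{k+3}$, and bounds the integrals in \eqref{abel} in $C^{k+1}$ by $C\|\varphi\|_{C^k}$. The same $U$ and the same estimates serve for all $F$ that are close to the given one, in $C^4$ near the fail points and uniformly elsewhere.
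\end{proposition}

\subsection{An estimate for simple loads}

Assume that all loads in $[0,\Lambda_1]$ are simple for $a$, where $0<\Lambda_1\le\Lambda$. For $\mu\in[0,\Lambda_1]$ let
\[
F^\mu(z,x)=z^2|\nabla v(\mu z,x)|^2,\qquad m^\mu(z)=\max F^\mu(z,\cdot).
\]
These are the functions $F$ and $m$ of the law $a(\mu^2\,\cdot)$, for which $z=1$ is a simple load. By compactness in $\mu$ there is $\theta\in(0,1)$ such that Proposition~\ref{p:abel} applies to every $F^\mu$ on $[\theta^2,1]$, with uniform constants and with all branches equal to $m^\mu$.

Let $\chi_\mu$ be uniformly smooth cutoffs with values in $[0,1]$, equal to $0$ below $m^\mu(\theta^2)$ and to $1$ above $m^\mu(\theta)$. For $\mu>0$ take $b=1$ and $\varphi(s)=\chi_\mu(s)h(\mu^2s)$. Since $\mu^2F^\mu(z,x)=F(\mu z,x)$, inequality \eqref{basic} gives
\[
|K(z)|\le C\bigl(\delta+N(\theta\mu)+N(\mu)^{3/2}\bigr),\qquad z\le1 .
\]
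Each derivative of $K$ is bounded uniformly in $\mu$, by differentiation under the integral sign. Now \eqref{abel} is a Volterra equation of the second kind for $\varphi\circ m^\mu$. Gronwall's inequality and \eqref{LK} give, for each $\epsilon\in(0,\frac13)$,
\[
\|\varphi\circ m^\mu\|\le C\|\D K\|\le C\|K''\|\le C_\epsilon\|K\|^{1-\epsilon},
\]
with norms over $[\theta^2,1]$. The left side bounds $|h|$ on $[m(\theta\mu),m(\mu)]$, so
\[
N(\mu)\le C_\epsilon\bigl(\delta+N(\theta\mu)+N(\mu)^{3/2}\bigr)^{1-\epsilon}.
\]
Because $\frac32(1-\epsilon)>1$, the last term can be absorbed when it is small. Thus there is $N_\epsilon>0$ such that
\begin{equation}\label{step}
N(\mu)\le N_\epsilon\quad\Longrightarrow\quad N(\mu)\le C_\epsilon\bigl(\delta+N(\theta\mu)\bigr)^{1-\epsilon}.
\end{equation}
Like \eqref{basic}, this holds uniformly for $\mu\le\Lambda_1$ bounded away from zero, and for all $\mu\in(0,\Lambda_1]$ if $h$ is flat at $0$. The constants involve only finitely many derivatives of $h$.

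Suppose now that $a,\tilde a\in\G$, that $\delta=0$, and that the load $0$ is simple. Then the above applies with a small $\Lambda_1$. With $\epsilon_0$ from Proposition~\ref{p:flat}, choose $\epsilon$ so that $(1-2\epsilon)\theta^{-\epsilon_0}>1$. For all small $\mu$, \eqref{step} gives $N(\mu)\le N(\theta\mu)^{1-2\epsilon}$. Iterating,
\begin{equation}\label{start}
N(\mu)\le N(\theta^n\mu)^{(1-2\epsilon)^n}\le\exp\bigl(-(1-2\epsilon)^n\theta^{-n\epsilon_0}\mu^{-\epsilon_0}\bigr)\longrightarrow0 .
\end{equation}
So $h$ vanishes near zero.

\subsection{Continuation in the load}

Let $\delta=0$ and $N(\lambda_0)=0$, where $\lambda_0\in(0,\Lambda)$ is simple or transversal. Apply \eqref{abel} with $\varphi=h$ and $b=1$, and put $n(t)=N(\lambda_0+t)$. By \eqref{basic}, and \eqref{LK} with $i=2$, $k=12$, we have $|\D K(\lambda_0+t)|\le Cn(t)^{5/4}$.

For small $t>0$, each branch either equals $m$ or has a smaller slope at $\lambda_0$. In the second case $m_j(\lambda_0+t)\le m(\lambda_0+\theta t)$ for some fixed $\theta\in(0,1)$. As the $c_j$ are positive, \eqref{abel} yields
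\[
|h(m(\lambda_0+t))|\le C\bigl(n(\theta t)+t\,n(t)+n(t)^{5/4}\bigr).
\]
The right side is nondecreasing in $t$, so it also bounds $n(t)$. Absorbing the last two terms gives $n(t)\le Cn(\theta t)$ for small $t$. Since $h$ is flat at $m(\lambda_0)$, we have $n(t)\le C_kt^k$ for every $k$. Choose $k$ with $C\theta^k<1$. Then $n(t)\le C_k(C\theta^k)^it^k\to0$ as $i\to\infty$. Thus $\lambda_0$ is not the last zero of $N$, and we have shown the following.

\begin{proposition}\label{p:cont}
Let $Q=\tilde Q$ on $[0,\Lambda]$, and let $a=\tilde a$ on $[0,m(\lambda_1)]$ for some $\lambda_1\in(0,\Lambda]$. If every load in $[\lambda_1,\Lambda)$ is simple or transversal for $a$, then $a=\tilde a$ on $[0,m(\Lambda)]$.
\end{proposition}

Together with \eqref{start} this gives our uniqueness criterion. It places no condition on the fail points of $\tilde a$ and does not require $\tilde a$ to be close to $a$.

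\begin{theorem}\label{t:unique}
Let $a,\tilde a\in\G$. Assume that, for $a$, the load $0$ is simple and every load in $(0,\Lambda)$ is simple or transversal. If $Q=\tilde Q$ on $[0,\Lambda]$, then $a=\tilde a$ on $[0,m(\Lambda)]$.
\end{theorem}

For stability, let all loads in $[0,\Lambda]$ be simple and let both laws be constant on $[0,s_*]$. Both problems are then linear up to a load $\mu_0\in(0,\Lambda]$ depending only on $\Omega,\Lambda,s_*,\underline a$. This gives $|a(0)-\tilde a(0)|\le C\delta$, so $N(\mu_0)\le C\delta$.

Fix $i$ with $\theta^i\Lambda\le\mu_0$, where $\theta$ is as in \eqref{step}; it does not depend on $\epsilon$. At most $i$ applications of \eqref{step} give $N(\mu)\le C\delta^{(1-\epsilon)^i}$ whenever $N(\mu)\le N_\epsilon$ and $\delta\le1$. For small $\delta$ this bound is below $N_\epsilon$, so by continuity it holds up to $\mu=\Lambda$. For other $\delta$ it is trivial after enlarging $C$. Finally \eqref{LK} passes from $h$ to $2h'=\tilde a-a$.

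\begin{theorem}\label{t:stable}
Let $a,\tilde a$ be laws that are constant on $[0,s_*]$, and let all loads in $[0,\Lambda]$ be simple for $a$. For every $\alpha\in(0,1)$ there is $k$ such that
\[
\|a-\tilde a\|_{C([0,m(\Lambda)])}\le C\,\|Q-\tilde Q\|_{C([0,\Lambda])}^{\alpha}.
\]
Here $k$ depends only on $\Omega,\Lambda,a,s_*,\underline a,\alpha$. The constant $C$ depends on these, on $\overline a$, and on a bound for $\|\tilde a\|_{C^k([0,m(\Lambda)])}$.
\end{theorem}

\section{Cross-sections with uniqueness}\label{s:shapes}

In this section $a$ is any law and $\lambda\ge0$ any load. Points of the plane are written $(x,y)$.

\subsection{Polygons}

For constant $a$, the two facts below were proved for triangles in \cite{LXYY}, by nodal lines and by reflection; see also \cite{LY} for rectangles and \cite{Poly} for convex polygons. We adapt these methods to \eqref{v}.

First we show that on each open side $S$ of a convex polygon, $f$ has exactly one critical point, a nondegenerate maximum. Take $S\subset\{y=0\}$ and $\Omega\subset\{y>0\}$, and let $w=v_x$. Then $Lw=0$, and on $S$ we have $w=0$ and $w_y=f'$. On the other sides $w=-f\nu_1$. So, going counterclockwise from the right end of $S$, we have first $w\le0$ and then $w\ge0$.

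Let $P=(x_0,0)$ be a critical point of $f$. As $B_{12}=0$ on $S$, the odd reflection of $w$ solves a divergence form elliptic equation with Lipschitz coefficients near $P$. Nonzero solutions of such equations vanish to finite order, \cite{GL}. The first nonzero Taylor polynomial of $w$ at $P$ solves the equation with frozen coefficients and vanishes for $y=0$. It is therefore
\[
c\operatorname{Im}(x-x_0+i\beta y)^k,\qquad c\ne0,\quad\beta>0,\quad k\ge2 .
\]
This polynomial divides the upper half-plane into $k$ sectors of alternating sign.

Take a short segment from $P$ into a negative sector. Apart from $P$, it lies in one component of $\Omega\cap\{w<0\}$. By the maximum principle, the closure of this component contains a point $P'\in\partial\Omega$ with $w(P')<0$. So there is a simple arc from $P$ to $P'$ which starts along the segment and otherwise runs in $\{w<0\}$. The part of $\Omega$ cut off to the right of this arc has $w\le0$ on its boundary, hence inside. Thus no positive sector lies to the right of a negative one. This forces $k=2$ and $f''(x_0)=w_{xy}(P)<0$. Every critical point is therefore a nondegenerate maximum. Since $f$ is positive on $S$ and vanishes at its ends, there is exactly one.

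Second, in a triangle or parallelogram all fail points lie on longest sides. Let $P_0P_1$ and $P_0P_2$ be sides with $|P_0P_1|<|P_0P_2|$. The bisector at $P_0$ meets the other side through $P_1$ at an interior point $P_3$ of that side. The reflection $\mathcal R$ in the bisector maps the triangle $P_0P_1P_3$ into $\overline\Omega$, the side $P_0P_1$ into $P_0P_2$, and the open segment $P_1P_3$ into $\Omega$. In this triangle $v\circ\mathcal R-v$ solves a homogeneous linear elliptic equation. It vanishes on two sides and is positive on the third. Hopf's lemma gives $f<f\circ\mathcal R$ on the open side $P_0P_1$, which therefore has no fail point.

In a triangle, parallelogram or regular polygon, the symmetries permute the longest sides transitively. Hence every load is simple.

\subsection{Ellipses}

Let $\partial\Omega=\{(\alpha\cos t,\beta\sin t)\}$ with $\alpha>\beta$. Monotonicity of $f$ on a quarter of the boundary goes back to Kawohl \cite{Ka}. We give an argument that also yields nondegeneracy.

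The function $v$ is even in $x$ and in $y$. The maximum principle in half-ellipses gives $v_x,v_y\le0$ in the quarter $\Omega_+=\Omega\cap\{x,y>0\}$. The boundary point $P$ with parameter $t_0\in(0,\pi/2]$ has centre of curvature
\[
(x_c,y_c)=(\alpha^2-\beta^2)\bigl(\alpha^{-1}\cos^3t_0,\,-\beta^{-1}\sin^3t_0\bigr).
\]
By rotation invariance, $w=(x-x_c)v_y-(y-y_c)v_x$ solves $Lw=0$. On the two straight sides of $\Omega_+$ it equals $-x_cv_y\ge0$ and $y_cv_x\ge0$. On the arc it is a positive multiple of
\[
\frac{\cos^3t_0}{\cos t}+\frac{\sin^3t_0}{\sin t}-1\ \ge\ \frac1{\cos(t-t_0)}-1\ \ge\ 0,
\]
by the Cauchy--Schwarz inequality. So $w>0$ in $\Omega_+$, while $w(P)=0$.

If $t_0<\pi/2$, Hopf's lemma gives $\partial_\nu w(P)<0$. The derivative of $|\nabla v|^2$ along the rotation field, which is tangent to $\partial\Omega$ at $P$, is $2\nabla v\cdot\nabla w>0$. Thus $f$ increases strictly in $t$, and the fail points are $(0,\pm\beta)$.

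If $t_0=\pi/2$, let $R=\beta-y_c$ be the radius of curvature. The boundary condition gives $v_y=Rv_{xx}$ at $P$, and $w$ is odd in $x$. Hence $\nabla w$, $w_{xx}$ and $w_{yy}$ vanish at $P$. Serrin's corner lemma \cite[Lemma 2]{Se} says that if $B_{12}=O(x)$, as is the case here, a positive solution cannot vanish at this right-angled corner together with all its first and second derivatives. So $w_{xy}=v_{yy}-v_{xx}-Rv_{xxy}\neq0$ at $P$, and there
\[
(f^2)_{\sigma\sigma}=2v_{xx}^2+2v_y\bigl(v_{xxy}-v_{yy}/R\bigr)=-2v_yw_{xy}/R\ne0 .
\]
Again every load is simple. Theorems~\ref{t:unique} and~\ref{t:stable} now give the following.

\begin{theorem}\label{t:shapes}
Let $\Omega$ be a triangle, a parallelogram (in particular a rectangle), a regular polygon or a non-circular ellipse. For all $a,\tilde a\in\G$ and all $\Lambda>0$, if $Q=\tilde Q$ on $[0,\Lambda]$ then $a=\tilde a$ on $[0,m(\Lambda)]$. For laws with a linear range, the estimate of Theorem~\ref{t:stable} holds with every exponent less than one.
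\end{theorem}

\subsection{Generic cross-sections}

Fix a smooth bounded domain $\Omega_0$. The $C^\infty$ embeddings $\Phi:\overline\Omega_0\to\R^2$ form a Baire space $\mathcal E$. For $\Omega=\Phi(\Omega_0)$, regard $f$ as a function of $(\lambda,\sigma)\in\R\times\partial\Omega_0$. If $\partial\Omega$ moves with velocity $V\nu$, differentiation of \eqref{v} gives the variation
\begin{equation}\label{shape}
\dot f=-\partial_\nu w-V\partial_\nu^2v,\qquad Lw=0\ \text{ in }\Omega,\quad w=fV\ \text{ on }\partial\Omega .
\end{equation}
Since $f>0$, prescribing $\dot f=g$ at a fixed load is a Robin problem for $w$. By the Fredholm alternative it has a smooth solution whenever the smooth function $g$ is orthogonal to a certain finite-dimensional subspace of $L^2(\partial\Omega)$. No nontrivial combination of Dirac masses and their derivatives lies in $L^2$. So by the choice of $V$ we can prescribe any finite number of the values and $\sigma$-derivatives of $\dot f$ at two given points.

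Consider the following maps into $\R^3$, where $\sigma_1\neq\sigma_2$:
\begin{align*}
\Psi_1(\lambda,\sigma)&=(f_\sigma,f_{\sigma\sigma},f_{\sigma\sigma\sigma}),\\
\Psi_2(\lambda,\sigma_1,\sigma_2)&=\bigl(f_\sigma(\lambda,\sigma_1),\,f_\sigma(\lambda,\sigma_2),\,f(\lambda,\sigma_1)-f(\lambda,\sigma_2)\bigr),\\
\Psi_3(\sigma_1,\sigma_2)&=\Psi_2(0,\sigma_1,\sigma_2).
\end{align*}
Fix a compact subset of the domain of $\Psi_i$. The set of $\Phi$ for which $d\Psi_i$ is onto at every zero in this subset is open. It is also dense. Indeed, by the preceding paragraph and compactness, any $\Phi$ lies in a finite-dimensional family in which the derivative of $\Psi_i$ with respect to the parameters is onto near the subset, and the parametric transversality theorem applies. Exhausting by compact sets, we obtain a residual set of $\Phi$ for which $0$ is a regular value of all three maps.

For such $\Phi$, the maps $\Psi_1$ and $\Psi_3$ have no zeros, since their domains have dimension two. A degenerate maximum of $f$ would be a zero of $\Psi_1$, so all fail points are nondegenerate. As $\Psi_3$ has no zero, there is only one fail point at $\lambda=0$. Two fail points at a load $\lambda>0$ give a zero of $\Psi_2$. There the third component has differential $(f_\lambda(\lambda,\sigma_1)-f_\lambda(\lambda,\sigma_2))\,d\lambda$, which must be nonzero. So the two slopes $m_j'$ differ, and Theorem~\ref{t:unique} applies.

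\begin{theorem}\label{t:generic}
For every $a\in\G$ there is a residual set of $\Phi\in\mathcal E$ with the following property on $\Omega=\Phi(\Omega_0)$. For all $\tilde a\in\G$ and all $\Lambda>0$, if $Q=\tilde Q$ on $[0,\Lambda]$ then $a=\tilde a$ on $[0,m(\Lambda)]$.
\end{theorem}

\section{A cross-section without uniqueness}\label{s:counter}

We first arrange that two branches touch, with $m_1\ge m_2$ but $c_1<c_2$. The lower branch then has the larger weight in \eqref{abel}. This will let us prescribe $h$ at the top of the range and solve downwards.

\subsection{A tangential tie}

We describe a law by the inverse $\gamma(\tau)$ of $\gamma\mapsto a(\gamma^2)\gamma$, through $q=\tau\gamma'/\gamma$ and the normalization $\gamma=\tau$ for $\tau\le1$. Any smooth $q\ge1$ that equals $1$ for $\tau\le1$ and for large $\tau$ defines a nonincreasing law with a linear range. Moreover $a'(\gamma^2)<0$ wherever $q>1$.

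On the disc $r<2$, in polar coordinates $(r,\vartheta)$, we have $|\nabla u|=\gamma(\tau)$ with $\tau=\lambda r/2$. The regular solutions $w_n(\tau)\cos n\vartheta$ of $Lw=0$ satisfy $(\tau w_n'/\gamma')'=n^2w_n/\gamma$. Thus $y_n=\gamma w_n'/(\gamma'w_n)-1$ solves
\begin{equation}\label{riccati}
\tau y_n'=n^2-1-(1+q)y_n-qy_n^2,\qquad y_n=n-1\ \text{ for }\tau\le1,
\end{equation}
and is positive for $n\ge2$. By \eqref{shape}, the normal velocity $2\cos n\vartheta$ changes the boundary value of $|\nabla u|$ at the rate $-\lambda\gamma'(\lambda)y_n(\lambda)\cos n\vartheta$.

The ratio $\varrho=y_6/y_2$ satisfies
\[
\tau\varrho'/\varrho=(y_6-y_2)(q_*-q),\qquad q_*=\frac{35/y_6-3/y_2}{y_6-y_2}.
\]
Let $q$ rise from $1$ to $2$ on $[1,2]$ and equal $2$ on $[2,\tau_0-2]$, with $\tau_0$ large. Then $(y_2,y_6)$ comes as close as we like to the positive rest point of \eqref{riccati}, at which $y_6>y_2$ and $q_*=2$. On $[\tau_0-2,\tau_0-1]$ pass by a smooth convex combination to the feedback
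\[
q=q_*(y_2,y_6)-\omega\cdot(\tau-\tau_0),
\]
where $\omega>0$ is a small constant, and keep it until $\tau_0+1$. The solution stays near the rest point and $q$ stays near $2$. Afterwards let $q\ge1$ return to $1$. This fixes the law $a$, and
\[
\varrho'(\tau_0)=0<\varrho''(\tau_0),\qquad a'(\gamma(\tau_0)^2)<0 .
\]

Now take
\[
\Omega=\bigl\{r<2-2\epsilon\bigl(\cos4\vartheta+\kappa(\cos6\vartheta-p\cos2\vartheta)\bigr)\bigr\}.
\]
On $\partial\Omega$ we have $F=\gamma(\lambda)^2+2\epsilon\lambda\gamma(\lambda)\gamma'(\lambda)H$, where $H$ is smooth in $(\epsilon,p,\lambda,\vartheta)$ and
\[
H|_{\epsilon=0}=y_4\cos4\vartheta+\kappa\,(y_6\cos6\vartheta-p\,y_2\cos2\vartheta).
\]
Fix a small $\kappa>0$. For small $\epsilon$ and $(\lambda,p)$ near $(\tau_0,\varrho(\tau_0))$, the function $H$ has exactly four local maxima in $\vartheta$, all nondegenerate. By symmetry they lie on the axes. Let $m_1$ be the value of $F$ at $\vartheta=0,\pi$, and $m_2$ its value at $\vartheta=\pm\pi/2$.

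At $\epsilon=0$, the difference $Z=H|_{\vartheta=0}-H|_{\vartheta=\pi/2}$ equals $2\kappa y_2(\varrho-p)$. So $(\tau_0,\varrho(\tau_0))$ is a nondegenerate solution of $Z=Z_\lambda=0$, and it persists for small $\epsilon>0$ as a solution $(\lambda_0,p)$ with $Z_{\lambda\lambda}>0$. As $\epsilon\to0$ along these solutions,
\[
H_{\vartheta\vartheta}|_{\vartheta=0}\to-16y_4-32\kappa y_6,\qquad H_{\vartheta\vartheta}|_{\vartheta=\pi/2}\to-16y_4+32\kappa y_6 ,
\]
while $\partial_\nu F$ has the same positive limit at both points. By \eqref{cj}, $c_1(\lambda_0)<c_2(\lambda_0)$ for small $\epsilon$.

Fix such an $\epsilon$, small enough that the analytic domain $\Omega$ has positive curvature. With $s_0=m(\lambda_0)$ we have $a'(s_0)<0$ and
\begin{equation}\label{tie}
m_1=m_2=s_0,\qquad m_1'=m_2',\qquad m_1''>m_2'',\qquad c_1<c_2\qquad\text{at }\lambda_0 .
\end{equation}
In particular all other loads near $\lambda_0$ are simple, with $m=m_1$.

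\subsection{The equation for a second law}

Fix $\ell_0>0$ with $a'<0$ on $[s_0,s_0+2\ell_0]$, and a cutoff $\zeta$ equal to $1$ below $s_0+\ell_0$ and to $0$ above $s_0+2\ell_0$. Take $U\ni\lambda_0$ from Proposition~\ref{p:abel}, so short that $m<s_0+\ell_0/2$ on $U$ and $m_1>m_2$ on $U\setminus\{\lambda_0\}$.

Let $\ell\in(0,\ell_0/2)$ be small, and let $X$ be the Fr\'echet space of smooth functions supported in $[s_0,s_0+2\ell]$. For $\phi\in X$ with $|\phi|\le1$ set
\[
h(s)=\zeta(s)\int_{-\infty}^s\frac{(s-t)^{39}}{39!}\,\phi(t)\,dt,\qquad\tilde a=a+2h' .
\]
Then $\|h\|_{C^{39}}\le C\ell$, so $\tilde a$ is a nonincreasing law for small $\ell$. It equals $a$ on $[0,s_0]$, hence $\tilde u=u$ for $\lambda\le\lambda_0$. As $\ell\to0$, strong convexity gives $\tilde u\to u$ in $H^1$. By \eqref{schauder} and interpolation the convergence holds in $C^5(\overline U\times\overline\Omega)$, uniformly in $\phi$. So for small $\ell$, Proposition~\ref{p:abel} applies to all $\tilde F$ on $U$, and $h^{(40)}=\phi$ on their range.

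We want to solve $\tilde E=E$. A direct iteration would lose derivatives. To avoid this we differentiate the equation $40$ times and use Wigner's $2n+1$ rule from variational perturbation theory. Let $W_t=\sum_{i\le20}t^i\partial_\lambda^i\tilde u(\lambda)/i!$. Since $\tilde u(\lambda+t)$ is a minimizer,
\[
0\le\tilde J_{\lambda+t}(W_t)-\tilde E(\lambda+t)\le C\|W_t-\tilde u(\lambda+t)\|_{H^1}^2=O(t^{42}).
\]
Writing $\tilde J=J+\int h(|\nabla\cdot|^2)$ and differentiating at $t=0$, we get
\begin{equation}\label{forty}
(\tilde E-E)^{(40)}=R+\sum_{i=1}^{40}\int_\Omega h^{(i)}(\tilde F)\,b_i\,dx,\qquad R=\partial_t^{40}J_{\lambda+t}(W_t)\big|_{t=0}-E^{(40)} .
\end{equation}
Here the $b_i$ are polynomials in $\partial_\lambda^j\nabla\tilde u$, $j\le20$, and $b_{40}=(\partial_\lambda\tilde F)^{40}$. The term $R$ depends on $\phi$ only through $\partial_\lambda^j\tilde u$ and $\partial_\lambda^j\nabla\tilde u$, $j\le20$. It vanishes for $\lambda\le\lambda_0$, because the other terms in \eqref{forty} do.

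By \eqref{schauder}, a bound on $\|\phi\|_{C^k}$ bounds $\tilde u$ in $C^{k+37}$, and hence bounds $\tilde F$, $b_i$ and $R$ in $C^{k+16}$. Apply $\D$ to \eqref{forty} and use Proposition~\ref{p:abel}, recalling that each branch occurs twice. This gives
\[
\D(\tilde E-E)^{(40)}=2\sum_{j=1,2}\tilde c_j(\tilde m_j')^{40}\,\phi(\tilde m_j)+G .
\]
The function $G$ collects $\D R$, the pointwise terms with $i<40$, and all integral terms. It vanishes for $\lambda\le\lambda_0$ and is bounded in $C^{k+1}$ in terms of $\|\phi\|_{C^k}$.

Divide by $2\tilde c_2(\tilde m_2')^{40}$ and use $s=\tilde m_2(\lambda)$ as the variable. The equation $\D(\tilde E-E)^{(40)}=0$ becomes
\begin{equation}\label{func}
\phi(s)+\beta(s)\,\phi(\Theta(s))=g(s),\qquad\Theta=\tilde m_1\circ\tilde m_2^{-1}.
\end{equation}
The smooth functions $\beta,\Theta,g$ on $[s_0,s_0+2\ell]$ depend continuously on $\phi\in X$. A bound on $\|\phi\|_{C^k}$ bounds $\beta,g$ in $C^{k+1}$ and $\Theta$ in $C^{k+3}$, independently of $\ell$.

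Since $\tilde u=u$ for $\lambda\le\lambda_0$, the Taylor series of $\beta$ and $\Theta$ at $s_0$ do not depend on $\phi$, and $g$ is flat there. By \eqref{tie}, $\beta(s_0)<1$, $\Theta(s_0)=s_0$, $\Theta'(s_0)=1$ and $\Theta''(s_0)>0$. We can therefore fix $\ell$, $\beta_0<1$ and $c,C>0$ such that, for all $|\phi|\le1$ and $t=s-s_0\in[0,2\ell]$,
\begin{equation}\label{coef}
0<\beta\le\beta_0,\qquad\Theta(s)-s\ge ct^2,\qquad0<\Theta'\le1+Ct,\qquad|g|\le\tfrac12(1-\beta_0).
\end{equation}
Put $s_1=s_0+\ell$ and $s_3=m_1(m_2^{-1}(s_1))$. Since $s_3-s_1$ is positive and $O(\ell^2)$, we may also assume $s_3<s_0+2\ell$.

\subsection{The fixed point}

Choose $s_2\in(s_1,s_3)$ and a cutoff $\chi$ with values in $[0,1]$, equal to $1$ below $s_1$ and to $0$ above $s_2$. Choose a smooth $\psi\not\equiv0$ supported in $(s_2,s_3)$ with $|\psi|\le\frac12(1-\beta_0)$. Given $\phi$, and with it $\beta,\Theta,g$, define $\mathcal T\phi=z$ by
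\[
z+Sz=\chi g+\psi,\qquad Sz=\chi\beta\cdot(z\circ\Theta),
\]
all functions being zero outside $[s_0,s_0+2\ell]$. As $S$ has norm at most $\beta_0$ in the supremum norm, there is a unique continuous solution, and $|z|\le1$.

To estimate derivatives, fix $k\ge1$ and put $|z|_i=\sup e^{M(s-s_0)}|z^{(i)}(s)|$ for $i\le k$. The leading term of $(Sz)^{(i)}$ is $\chi\beta(\Theta')^i\,z^{(i)}\circ\Theta$. By \eqref{coef}, its weighted supremum is at most
\[
\beta_0\sup_{t\ge0}e^{Ckt-cMt^2}\,|z|_i=\beta_0\,e^{C^2k^2/(4cM)}|z|_i\le\beta_1|z|_i ,
\]
with $\beta_1<1$ if $M=M(k)$ is large. Hence $|Sz|_i\le\beta_1|z|_i+C'\sum_{j<i}|z|_j$, where $C'$ depends on the $C^k$ norms of $\chi\beta$ and $\Theta$. For $M_1$ with $\beta_1+C'/(M_1-1)<1$, the operator $S$ is a contraction in the norm $\sum_{i\le k}M_1^{-i}|z|_i$ on the $C^k$ functions supported in $[s_0,s_0+2\ell]$.

So $\mathcal T\phi\in X$, and $\|\mathcal T\phi\|_{C^k}$ is bounded in terms of $\|\phi\|_{C^{k-1}}$. Starting from $R_0=1$, we can thus choose $R_1,R_2,\dots$ successively so that $\mathcal T$ maps
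\[
\mathcal K=\{\phi\in X:\ \|\phi\|_{C^k}\le R_k\ \text{ for all }k\}
\]
into itself. This set is nonempty, convex and compact. On it $\mathcal T$ has a closed graph, so it is continuous. The Schauder--Tychonoff theorem gives a fixed point $\phi$.

This $\phi$ solves \eqref{func} on $[s_0,s_1]$. So $\D(\tilde E-E)^{(40)}=0$ up to the load $\Lambda=\tilde m_2^{-1}(s_1)>\lambda_0$. As $\tilde E=E$ for $\lambda\le\lambda_0$, it follows that $\tilde E=E$, and hence $\tilde Q=Q$, on $[0,\Lambda]$.

It remains to see that the laws differ within the attained range. Suppose that $a=\tilde a$ on $[0,m(\lambda_1)]$ for some $\lambda_1\in(\lambda_0,\Lambda]$. The loads in $(\lambda_0,\Lambda]$ are simple, so Proposition~\ref{p:cont} gives $h=0$ on $[0,m(\Lambda)]$. Then $\tilde u=u$ up to $\Lambda$, so $m_2(\Lambda)=s_1$ and $m(\Lambda)=s_3$. But $h^{(40)}=\phi=\psi\not\equiv0$ on $(s_2,s_3)$, a contradiction. We have proved the following.

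\begin{theorem}\label{t:counter}
There is a real-analytic domain $\Omega$ with positive curvature, as close to a disc as we wish, together with $\Lambda>0$ and two nonincreasing $C^\infty$ laws $a,\tilde a$ with a linear range, such that $Q=\tilde Q$ on $[0,\Lambda]$ and the following holds. For some $s_0$ with $0<s_0<\min\{m(\Lambda),\tilde m(\Lambda)\}$, the laws agree on $[0,s_0]$ and on no longer interval $[0,s]$.
\end{theorem}

\begin{remark}
In this example the laws agree up to the load $\lambda_0$, the fail points at $\lambda_0$ are nondegenerate, and all later loads up to $\Lambda$ are simple. So the transversality hypothesis in Proposition~\ref{p:cont} cannot be dropped at even one load, and Theorem~\ref{t:generic} does not extend to all smooth convex cross-sections.
\end{remark}

\begin{remark}
The counterexample concerns a bounded interval of loads, as in \eqref{data}. The Gevrey condition enters the uniqueness proof only through \eqref{start}, and is not needed if the law is known near zero. We do not decide whether it can be omitted in general, and we do not treat laws with a corner at the yield point.
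\end{remark}

\end{document}
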